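\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Conj}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathcal P}
\def\1{\mathbf 1}

\begin{document}
\title{A Rado-type theorem for Diophantine inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_1,\ldots,\lambda_s$ be non-zero real numbers with $s\geq5$.
The inequality $|\lambda_1x_1^2+\cdots+\lambda_sx_s^2|<\epsilon$ has a
monochromatic solution in distinct positive integers, for every
$\epsilon>0$ and every finite coloring, if and only if some of the
$\lambda_i$ sum to zero. We also obtain the corresponding criterion for
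arbitrary integer polynomials, for inhomogeneous inequalities, and for
colorings of the primes.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{DH}, Davenport and Heilbronn adapted the circle method to
inequalities and established the following case of Oppenheim's conjecture:

\medskip
{\it If the non-zero real numbers $\lambda_1,\ldots,\lambda_5$ are neither
all of one sign nor all in rational ratio, then
$|\lambda_1x_1^2+\cdots+\lambda_5x_5^2|<\epsilon$ is soluble in positive
integers for every $\epsilon>0$.}

\medskip
\noindent Their method also applies to higher powers and to prime
variables. Here we ask when such an inequality remains soluble inside one
class of an arbitrary finite coloring.

For equations, the answer goes back to Rado \cite{Rado33}. An equation
$c_1x_1+\cdots+c_sx_s=0$ with non-zero integer coefficients has a
monochromatic solution under every finite coloring of $\N=\{1,2,\ldots\}$
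exactly when some of the $c_i$ sum to zero. For colorings of the set $\P$
of primes, Li and Pan \cite{LiPan} treated $p_1+p_2=p_3+1$, and L\^e
\cite{Le} treated linear systems. After the density theorems of Browning
and Prendiville \cite{BP} and of Chow \cite{Chow}, Rado's criterion was
extended by Chow, Lindqvist and Prendiville \cite{CLP} to five squares and
to $(1+o(1))k\log k$ $k$-th powers. Chapman and Chow \cite{CC1,CC2}
then settled the equations $c_1h(x_1)+\cdots+c_sh(x_s)=c_0$ in sufficiently
many variables, for any $h\in\Z[x]$, over both $\N$ and $\P$.

These results concern integer coefficients. For real coefficients, the
linear case over $\N$ can be deduced from Rado's theorem over the reals
\cite{Rado43}. In higher degree no criterion seems to have been known,
however many variables are allowed. We shall give one for all real
coefficients.

Let $h\in\Z[x]$ have degree $k\geq1$, and let $\ell$ be a positive integer
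such that
\begin{equation}\label{mean}
\int_0^1\bigg|\sum_{x\leq X}e(\alpha h(x))\bigg|^{2\ell}d\alpha
\ll_\kappa X^{2\ell-k+\kappa}
\end{equation}
for every $\kappa>0$, where $e(y)=e^{2\pi iy}$. One may take $2\ell=2^k$
by Hua's lemma \cite{Hua}, or $2\ell=k(k+1)$ by Vinogradov's mean value
theorem \cite{BDG,Wooley19}.

\begin{Thm}\label{t1}
Let $\Omega$ be $\N$ or $\P$, and let $s>2\ell$. Let
$\lambda_1,\ldots,\lambda_s$ be non-zero real numbers with sum $\sigma$,
and let $\mu\in\R$. The following are equivalent.

{\rm(i)} For every $\epsilon>0$ and every finite coloring of $\Omega$,
there are distinct $x_1,\ldots,x_s\in\Omega$ of one color with
\begin{equation}\label{ineq}
|\lambda_1h(x_1)+\cdots+\lambda_sh(x_s)-\mu|<\epsilon.
\end{equation}

{\rm(ii)} We have $\sum_{i\in I}\lambda_i=0$ for some non-empty
$I\subseteq\{1,\ldots,s\}$, and $\mu=\sigma b$ for an integer $b$ such
that $h(x)\equiv b\pmod q$ is soluble for every $q$ {\rm(}with $(x,q)=1$
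if $\Omega=\P${\rm)}.

If {\rm(ii)} holds and $\epsilon,r$ are fixed, then for all large $X$
every $r$-coloring of $\Omega\cap[1,X]$ has $\gg X^{s-k}$ such solutions
if $\Omega=\N$, and $\gg X^{s-k}(\log X)^{-s}$ if $\Omega=\P$.

When $\Omega=\N$ and $h(x)=x^k$, the condition $s>2\ell$ may be replaced
by $s\geq s_0(k)$, where $s_0(k)=(1+o(1))k\log k$.
\end{Thm}

Thus five variables suffice for squares. For instance, every finite
coloring of $\N$ admits monochromatic solutions of
$$
|x_1^2-x_2^2+\sqrt2\,x_3^2+\sqrt3\,x_4^2+\pi x_5^2|<\epsilon.
$$
If $s\geq5$ and some of the $\lambda_i$ sum to zero, then $\sigma$ is the
one and only number that can be approached by monochromatic values
$\lambda_1p_1^2+\cdots+\lambda_sp_s^2$, with distinct primes $p_i$, under
every finite coloring of $\P$. Our method does not reach four squares,
where we expect the following.

\begin{Conj}
Let $\Omega=\N$, $h(x)=x^2$ and $s=4$, and suppose that
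$\lambda_1/\lambda_2$ is irrational. Then {\rm(i)} and {\rm(ii)} are
equivalent.
\end{Conj}

The proof of Theorem \ref{t1} occupies Section 2, which ends with a
density version. The proofs for equations rest on Green's $W$-trick
\cite{Green05}, and this does not carry over directly. Dividing by a
product $W$ of the primes up to $w$ turns $\epsilon$ into $\epsilon/W$.
The main term then loses a factor $W$, while the error terms gain only a
small power of $w$. We instead construct a measure on the solutions whose
marginals are governed by congruences at the primes greater than $w$, and
we estimate these congruences independently of $W$. As in the work of
Chow, Prendiville and Vazquez \cite{CPV}, a regularity lemma takes the
place of the dense model theorem.

\section{Proof of Theorem \ref{t1}}

Write $\|y\|$ for the distance from $y$ to the nearest integer, and
$\Z_Q=\Z/Q\Z$. Changing the signs of $h$ and of all the $\lambda_i$ if
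necessary, we assume that $h$ has positive leading coefficient.

\begin{Lem}
Statement {\rm(i)} implies {\rm(ii)}.
\end{Lem}
\begin{proof}
Suppose that every non-empty subsum of the $\lambda_i$ has absolute value
at least $\tau>0$. Choose $a>1$ and then an integer $L$ with
$(a-1+a^{1-L})\sum_i|\lambda_i|<\tau/2$. Color each large $x$ by
$\lfloor\log_ah(x)\rfloor$ modulo $L$, and give each of the other $x$ its
own color. Given distinct monochromatic $x_i$, let $H=\max_ih(x_i)$. Each
$h(x_i)$ either exceeds $H/a$ or is at most $a^{1-L}H$. Hence
$|\sum_i\lambda_ih(x_i)|\geq\tau H/2>|\mu|+1$, contrary to (i).

Next let $\gamma\in\R$, $q\in\N$ and $\epsilon>0$. Divide $(\R/\Z)^s$
into cubes of side at most $\epsilon$, and color $x$ by the cube
containing $(\gamma\lambda_ih(x))_{i\leq s}$. Give each prime dividing
$q$ its own color. A solution supplied by (i) satisfies
$$
\|\gamma(\sigma h(x_1)-\mu)\|\leq(s+|\gamma|)\epsilon .
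$$
Let $\epsilon\to0$. If $\sigma=0$, then $\gamma\mu\in\Z$ for all
$\gamma$, so $\mu=0$ and we may take $b=h(1)$. If $\sigma\neq0$, the
choice $\gamma=1/(\sigma q)$ shows that $\mu/\sigma$ is an integer
congruent modulo $q$ to some $h(x)$, with $(x,q)=1$ when $\Omega=\P$.
\end{proof}

From now on assume (ii). Replacing $h$ by $h-b$, we have $\mu=0$. After
reordering and scaling the coefficients, we may suppose that
$$
1\in I,\qquad\lambda_1=-1,\qquad0<\epsilon<1/2.
$$
Note that $|I|\geq2$. Fix $x_0\geq2$ so that $h$ and $h'$ are positive on
$[x_0,\infty)$. For a large integer $X$, put $N=h(X)$. We use one of the
following sets $\Omega_X\subseteq[x_0,X]$, with a weight $\omega$:
\begin{itemize}
\item[(a)] all integers, with $\omega(x)=1$;
\item[(b)] all primes, with $\omega(x)=\log x$;
\item[(c)] the integers with no prime factor above $X^{\eta_0}$, with the
constant weight $\omega=\lim_{X\to\infty}X/|\Omega_X|$.
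\end{itemize}
Case (c) serves only for the last sentence of the theorem. By the theory
of smooth Weyl sums \cite{Wooley95,BW}, there are $\eta_0>0$ and
$2\ell=(1+o(1))k\log k$ such that \eqref{mean} holds for $h=x^k-b$ when
$x$ is restricted to the set in (c). In that case we use this $\ell$ and
put $s_0(k)=2\ell+1$. So in all cases $s>2\ell$, and \eqref{mean} holds
for the sum over $\Omega_X$. The diagonal solutions force $\ell\geq k$.
Put $\rho=2\ell+1/2$, so that $2k+1/2\leq\rho<s$.

Define $\nu(h(x))=h'(x)\omega(x)$ for $x\in\Omega_X$, and $\nu=0$
elsewhere. For a function $g$ on $[1,N]$, let
$$
\widehat g(\alpha)=\frac1N\sum_{n=1}^Ng(n)e(\alpha n).
$$
Let $x$ be uniformly distributed on $\Z_Q$ in cases (a) and (c), and on
$\Z_Q^\times$ in case (b). Set
$$
S(a/Q)=\E\,e(ah(x)/Q),\qquad
\nu_Q(n)=\sum_{a\in\Z_Q}S(a/Q)e(-an/Q).
$$
Then $\nu_Q(n)/Q$ is the probability that $h(x)\equiv n\pmod Q$, and (ii)
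gives $\nu_Q(0)>0$. Hua's estimate for complete sums \cite{Hua} gives
\begin{equation}\label{complete}
S(a/q)\ll_\kappa q^{\kappa-1/k}\qquad\text{for }(a,q)=1.
\end{equation}

Suppose that the asserted lower bound fails for the number of all
monochromatic solutions. (Repeated variables are dealt with at the end.)
Then there is a sequence of $X\to\infty$, each with an $r$-coloring, along
which
\begin{equation}\label{few}
\sum_{\substack{n_1,\ldots,n_s\in A\\
|\lambda_1n_1+\cdots+\lambda_sn_s|<\epsilon}}
\nu(n_1)\cdots\nu(n_s)=o(N^{s-1})
\end{equation}
for the image $A$ under $h$ of each color class of $\Omega_X$. We call
these sets $A$ the colors.

Fix a non-principal ultrafilter on this sequence. Below, $\lim$ without a
subscript means the limit along the ultrafilter. Sets and functions may
depend on $X$. A {\it frequency} is a bounded sequence of real numbers
$\theta=(\theta_X)$. Let $\Gamma$ be the real vector space of frequencies
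modulo those with $\lim N|\theta|<\infty$. The constant sequences embed
$\R$ in $\Gamma$, and we call $\theta$ {\it rational} if its class lies
in $\Q$. Put $V(\beta)=\int_0^1e(\beta y)\,dy$.

\begin{Lem}\label{model}
If $\theta$ has class $a/q$ and $\beta=\lim N(\theta-a/q)$, then
$\lim\widehat\nu(\theta)=S(a/q)V(\beta)$. If $\theta$ is not rational,
then $\lim\widehat\nu(\theta)=0$.
\end{Lem}
\begin{proof}
We recall the classical estimates of Weyl in case (a), and of Vinogradov,
Hua and Siegel--Walfisz in case (b); see \cite{Hua,Vaughan}. There is
$c>0$ with the following property. Let $P=X^c$ in case (a), and let
$P=(\log X)^H$ in case (b), where $H$ is any sufficiently large constant.
If $\alpha=a/q+\beta/N$ with $(a,q)=1$ and $q,|\beta|\leq P$, then
\begin{equation}\label{arcs}
\widehat\nu(\alpha)=S(a/q)V(\beta)+O(P^{-c}),
\end{equation}
and for all other $\alpha$ we have $\widehat\nu(\alpha)\ll P^{-c}$. With
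\eqref{complete} and $V(\beta)\ll(1+|\beta|)^{-1}$, this proves the lemma
in these two cases.

In case (c), the first assertion follows by partial summation from the
equidistribution of $X^{\eta_0}$-smooth numbers to a fixed modulus.
Suppose that $\theta$ is not rational. For distinct primes $p,p'$, no
frequency $(p^k-p'^k)\theta+\beta/N$ with $\beta\in\R$ is rational. By
case (a) and approximation with trigonometric polynomials,
$$
\lim\frac1X\sum_{y\leq X}g(y/X)\,e\big((p^k-p'^k)\theta y^k\big)=0
$$
for every Riemann integrable $g$. The indicator of the smooth numbers is
multiplicative. So K\'atai's orthogonality criterion \cite{Katai}, which
is uniform over multiplicative functions bounded by $1$, gives
$\lim\widehat\nu(\theta)=0$.
\end{proof}

The next lemma is proved by Bourgain's method \cite{Bourgain}. We include
the details because the versions in \cite{Chow,CLP,CC2} are stated after
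a $W$-trick.

\begin{Lem}\label{restriction}
Uniformly for $|f|\leq1$,
$$
N\int_0^1|\widehat{f\nu}(\alpha)|^\rho\,d\alpha\ll1.
$$
\end{Lem}
\begin{proof}
For $0<z\leq1$, let $\alpha_1,\ldots,\alpha_R$ be a largest set of
$1/N$-separated points of $\R/\Z$ at which $|\widehat{f\nu}|\geq z$. The
set where $|\widehat{f\nu}|\geq z$ has measure at most $2R/N$. We claim
that in cases (a) and (b),
\begin{equation}\label{large}
R\ll z^{-2k-1/4}\qquad\text{for }z\geq P^{-c'},
\end{equation}
where $c'>0$ depends only on $h$.

Choose $|c_j|=1$ with
$zR\leq N^{-1}\sum_n\nu(n)|\sum_jc_je(\alpha_jn)|$. By the
Cauchy--Schwarz inequality,
$$
z^2R^2\ll\sum_{j,j'}|\widehat\nu(\alpha_j-\alpha_{j'})|.
$$
Let $D=Cz^{-4k}$ with $C$ large. By \eqref{complete} and \eqref{arcs}, we
may discard the errors $O(P^{-c})$, and also every difference which is
not of the form $a/q+\beta/N$ with $q,|\beta|\leq D$. H\"older's
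inequality then gives
$$
z^{2k}R^2\ll D^\kappa\sum_{j,j'}\sum_{q\leq D}\frac1q
\sum_{a\in\Z_q}\Phi(\alpha_j-\alpha_{j'}-a/q),
$$
where $\Phi(y)=(1+N\|y\|)^{-1}$ if $N\|y\|\leq D$, and $\Phi(y)=0$
otherwise. Up to a constant, $\Phi$ is majorized by the sum of the Fej\'er
kernels $N^{-1}\sum_{|n|<M}(1-|n|/M)e(ny)$ with
$M=\lfloor N/2^m\rfloor$ and $2\leq2^m\leq8D$. Writing
$\tau_D(n)=|\{q\leq D:q\mid n\}|$, we obtain
$$
z^{2k}R^2\ll\frac{D^{2\kappa}}N\sum_{|n|\leq N}\tau_D(n)
\bigg|\sum_je(\alpha_jn)\bigg|^2.
$$
Let $B$ be a fixed positive integer. If $D^B\leq N$, then
$$
\frac1N\sum_{|n|\leq N}\tau_D(n)^B\ll
\sum_{q_1,\ldots,q_B\leq D}\frac1{[q_1,\ldots,q_B]}\ll_B(\log D)^{2^B}.
$$
The sum over $j$ has absolute value at most $R$, and has mean square
$O(R)$ by the large sieve. So H\"older's inequality yields
$z^{2k}R^2\ll D^{3\kappa}R^{1+1/B}$. Taking $B$ large, and then $\kappa$
and $c'$ small, proves \eqref{large}.

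In case (c), $\nu$ is at most a constant multiple of the weight in case
(a). Thus in cases (a) and (c) we have $z^\rho R\ll z^{1/4}$ for
$z\geq X^{-c''}$, with some $c''>0$. In case (b) the same comparison
gives $z^\rho R\ll z^{1/4}(\log X)^{2k+1/4}$ in this range. We use that
bound for $z\leq(\log X)^{-8k-1}$, and \eqref{large} with $H$ large for
greater $z$. Summing over dyadic $z$, the set where
$|\widehat{f\nu}|\geq X^{-c''}$ contributes $O(1)$.

Finally, \eqref{mean} and orthogonality give
$N\int_0^1|\widehat{f\nu}|^{2\ell}\ll X^\kappa$. So the remaining set
contributes $O(X^{\kappa-c''/2})$.
\end{proof}

For a function $g$ on $[1,N]$ and a function $G$ on $\Z_Q$, define
$$
[g]_\infty=\lim\Big(\max_\alpha|\widehat g(\alpha)|\Big),\qquad
[g]_s=\lim\bigg(N\int_0^1|\widehat g|^s\bigg)^{1/s},
$$
and $\widetilde G(\xi)=Q^{-1}\sum_{y\in\Z_Q}G(y)e(\xi y/Q)$. Lemma
\ref{restriction} shows that
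\begin{equation}\label{interp}
[f\nu]_s\ll[f\nu]_\infty^{1-\rho/s}\ll1\qquad\text{for }|f|\leq1.
\end{equation}

\begin{Cor}\label{local}
If $0\leq G\leq\nu_Q$, then
$\sum_{\xi\in\Z_Q}|\widetilde G(\xi)|^\rho\ll1$, uniformly in $Q$.
Moreover $[\nu-\nu_Q]_s\to0$ when $Q$ runs through a sequence which is
eventually divisible by every positive integer.
\end{Cor}
\begin{proof}
Write $G=f\nu_Q$ with $0\leq f\leq1$ periodic modulo $Q$. Expanding $f$
in characters and using Lemma \ref{model}, we get
$$
\lim\widehat{f\nu}(\xi/Q+\beta/N)=\widetilde G(\xi)V(\beta),
$$
uniformly for $|\beta|\leq1/2$. There $|V(\beta)|\geq2/\pi$, so the first
assertion follows from Lemma \ref{restriction}.

For $|\alpha-a/Q|\leq1/(2Q)$ we have
$\widehat{\nu_Q}(\alpha)=S(a/Q)\widehat1(\alpha-a/Q)+O(Q^2/N)$. Hence
$$
\lim N\int_0^1|\widehat{\nu_Q}|^\rho\ll\sum_{a\in\Z_Q}|S(a/Q)|^\rho\ll1.
$$
Applying Lemma \ref{model} to a frequency that maximizes
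$|\widehat\nu-\widehat{\nu_Q}|$, we see that $[\nu-\nu_Q]_\infty$ is at
most the supremum of $|S(a/q)|$ over reduced fractions with $q\nmid Q$.
This tends to $0$ by \eqref{complete}, and interpolation gives the second
assertion.
\end{proof}

For bounded functions, put
$$
\langle f\rangle=\lim\frac1N\sum_{n=1}^Nf(n)\nu(n),\qquad
\|f\|_2=\langle|f|^2\rangle^{1/2}.
$$
By Lemma \ref{model}, $\langle1\rangle=1$. In this average $n/N$ is
uniform on $[0,1]$, and $n$ has density $\nu_Q$ modulo $Q$. (Densities on
$\Z_Q$ are taken relative to the uniform probability measure.) By a {\it
trigonometric polynomial} we now mean a finite sum
$\sum_jc_je(\theta_jn)$ with constant coefficients $c_j$ and frequencies
$\theta_j$ taking values in $[0,1]$. We need the following weighted limit
form of Green's regularity lemma \cite{GreenReg}.

\begin{Lem}\label{regularity}
For each color $A$ there are trigonometric polynomials
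$F_m:\Z\to[0,1]$, $m\geq1$, which form a Cauchy sequence for
$\|\cdot\|_2$ and satisfy $[(\1_A-F_m)\nu]_\infty\to0$.
\end{Lem}
\begin{proof}
Let $\Delta$ be the infimum of $\|\1_A-F\|_2$ over trigonometric
polynomials $F$. Taking the real part of $F$ and truncating it to $[0,1]$
does not increase the distance. By Weierstrass' theorem, the truncation
is a uniform limit of trigonometric polynomials with values in $[0,1]$.
So some minimizing sequence $F_m$ has values in $[0,1]$, and it is Cauchy
by the parallelogram law. For any frequency $\theta$, subtracting from
$\1_A-F_m$ its projection on $e(-\theta n)$ gives
$$
|\langle(\1_A-F_m)e(\theta\,\cdot)\rangle|^2
\leq\|\1_A-F_m\|_2^2-\Delta^2.
$$
Now choose $\theta$ to maximize the Fourier transform for each $X$.
\end{proof}

We choose the parameters in the order $\delta,\eta,w,W$. Let $\delta_0$
be the least positive value of $\langle\1_A\rangle$ among the colors, and
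put
$$
\delta=\frac{(\delta_0/2)^s}{20s}.
$$
For each color $A$, fix a member $F_A$ of the sequence in Lemma
\ref{regularity} such that $\|F_m-F_A\|_2\leq\delta$ for all large $m$.
Then $\langle F_A\rangle\geq\langle\1_A\rangle-\delta$. Let $\Theta$ be
the finite set of frequencies occurring in the $F_A$. Choose $\eta>0$ so
small that $s\eta<\epsilon/2$, that
$\eta\sum_i(1+|\lambda_i|)<\delta/2$, and that
\begin{equation}\label{cont}
|F_A(n+d)-F_A(n)|\leq\delta
\end{equation}
for all $A$ and $n$ whenever $\|\theta d\|\leq2s\eta$ for all
$\theta\in\Theta$.

Let $\Gamma_0$ be the subgroup of $\Gamma$ generated by all $\lambda_i$
and $\lambda_i\theta$, with $\theta\in\Theta$. It contains $1$ and
$\Theta$ since $\lambda_1=-1$. Subgroups of $\Gamma_0$ are finitely
generated, so there is $M\in\N$ with
$$
\Gamma_0\cap(\Q+\Q\lambda_i)\subseteq M^{-1}(\Z+\Z\lambda_i)
\qquad(1\leq i\leq s).
$$
We may assume that $M$ is divisible by the numerator and the denominator
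of each rational $\lambda_i$. Let $w\geq M$ be sufficiently large in
terms of $h,s,r,\delta$, and let $W$ be a power of $w!$. Then $M\mid W$,
and
\begin{equation}\label{pure}
W^{-1}\Gamma_0\cap(\Q+\Q\lambda_i)\subseteq\Z[1/W]+\Z[1/W]\lambda_i.
\end{equation}

Call an integer $t$ {\it good} if $\nu_W(t)>0$ and
$\nu_{W^m}(n)=\nu_W(t)$ for all $m\geq1$ and all $n\equiv t\pmod W$. For
a prime $p$, consider the image under $h$ of Haar measure on the $p$-adic
integers (the $p$-adic units in case (b)). By Hensel's lemma and
compactness, it has a locally constant density away from the finitely
many critical values of $h$. These values carry no mass. So, taking $W$
to be a sufficiently high power of $w!$, we have
\begin{equation}\label{good}
\langle\1_{\rm good}\rangle\geq1-\delta.
\end{equation}

Let $\phi:\R\to[0,1]$ be smooth and positive exactly on $(0,\eta)$. Let
$\chi:\R/\Z\to[0,1]$ be smooth and positive exactly where
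$\|y\|<\eta/W$. Define
$$
\psi(n)=\phi(n/N)\prod_{i=1}^s\bigg(\chi(\lambda_in/W)
\prod_{\theta\in\Theta}\chi(\lambda_i\theta n)\bigg).
$$
This is a smoothed Bohr set, confined to a short interval as in
\cite{LiPan}. Let $v_i(n)$ be an integer nearest to $\lambda_in$. If
$\psi(n)>0$, then $0<n<\eta N$, and for all $i$ and $\theta\in\Theta$,
\begin{equation}\label{support}
W\mid v_i(n),\qquad|v_i(n)-\lambda_in|<\eta,\qquad
\|\theta v_i(n)\|<2\eta.
\end{equation}
Taking $i=1$ gives $W\mid n$ and $\|\theta n\|<2\eta$. In particular,
$v_i(n)=\lambda_in$ when $\lambda_i$ is rational.

Expanding $\chi$ and the periodization of $\phi$ in Fourier series, we
have
\begin{equation}\label{expand}
\psi(n)=\sum_\gamma c_\gamma e(\gamma n)\qquad(-(1-\eta)N\leq n\leq N).
\end{equation}
Here the $c_\gamma$ are absolutely summable constants, and the
frequencies $\gamma$ have their classes in $W^{-1}\Gamma_0$.

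\begin{Lem}\label{bohr}
Both $\lim N^{-1}\sum_n\psi(n)$ and $\langle\psi\rangle$ are positive.
For each fixed $Q$ coprime to $W$, the following hold in the limit.

{\rm(1)} If $n$ is chosen with probability proportional to $\psi(n)$,
then $n$ is uniform on $\Z_Q$. For irrational $\lambda_i$, the pair
$(n,v_i(n))$ is uniform on $\Z_Q^2$.

{\rm(2)} If $n$ is chosen with probability proportional to
$\psi(n)\nu(n)$, then $n$ has density $\nu_Q$ on $\Z_Q$. For irrational
$\lambda_i$, the integer $v_i(n)$ is uniform on $\Z_Q$.
\end{Lem}
\begin{proof}
By the pigeonhole principle, there are at least $c_0N$ multiples of $MW$
in $[1,\eta N/2]$ for which all the arguments of $\chi$ in $\psi$ lie
within $\eta/(2W)$ of integers. Here $c_0>0$ is independent of $X$. On
those exceeding $c_0N/2$, the function $\psi$ is bounded below. Hence
$\lim N^{-1}\sum_{MW\mid n}\psi(n)>0$. Every rational class in
$W^{-1}\Gamma_0$ has denominator dividing $MW$. So \eqref{expand} and
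Lemma \ref{model} give
$$
\langle\psi\rangle=\lim\frac1N\sum_n\psi(n)\nu_{MW}(n)
\geq\nu_{MW}(0)\lim\frac1N\sum_{MW\mid n}\psi(n)>0.
$$

For (1) and (2), we average $\psi(n)e((an+a'v_i(n))/Q)$ over $[1,N]$ with
the weights $1$ and $\nu$. Choose a smooth function $\chi_1$ on $\R/\Z$
with $\chi_1(y)=e(-a'y/Q)$ for $|y|\leq1/4$. Then
$$
\psi(n)e\bigg(\frac{an+a'v_i(n)}Q\bigg)
=\psi(n)\chi_1(\lambda_in)\,e\bigg(\frac{a+a'\lambda_i}Qn\bigg).
$$
This is an absolutely convergent series with frequencies
$\gamma+(a+a'\lambda_i)/Q$, where the class of $\gamma$ lies in
$W^{-1}\Gamma_0$.

Suppose that $\lambda_i$ is irrational and $Q\nmid a'$. Since
$a'/Q\notin\Z[1/W]$, \eqref{pure} shows that none of these frequencies is
rational. So both averages tend to $0$.

Now let $a'=0$. Only rational $\gamma$ contribute, and their classes lie
in $\Z[1/W]$. For the weight $1$ we further need $\gamma+a/Q\in\Z$, which
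forces $Q\mid a$. For the weight $\nu$, the Chinese remainder theorem
gives $S(\gamma+a/Q)=S(\gamma)S(a/Q)$, so the average tends to
$S(a/Q)\langle\psi\rangle$. These are the required Fourier coefficients.
\end{proof}

Fix a color $A$ with
\begin{equation}\label{color}
\langle\1_A\psi\rangle\geq\langle\psi\rangle/r.
\end{equation}
Then $\langle\1_A\rangle>0$, and hence $\langle\1_A\rangle\geq\delta_0$.
(This choice is a limit form of Prendiville's cleaving argument
\cite{Prendiville}.)

Choose independent random integers $d_2,\ldots,d_s$. The law of $d_i$ is
proportional to $\psi$ if $i\in I$, and to $\1_A\psi\nu$ if $i\notin I$.
Put
$$
d_1=v_2(d_2)+\cdots+v_s(d_s).
$$
By \eqref{support} and the choice of $\eta$, for all $i$ and
$\theta\in\Theta$ we have
\begin{equation}\label{shifts}
W\mid d_i,\qquad|d_i|\leq\delta N/2,\qquad\|\theta d_i\|\leq2s\eta.
\end{equation}
For an integer $t$, let $n_i=t+d_i$ if $i\in I$, and $n_i=d_i$ otherwise.
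Since $\sum_{i\in I}\lambda_i=0$,
\begin{equation}\label{solution}
\bigg|\sum_{i=1}^s\lambda_in_i\bigg|
=\bigg|\sum_{i=2}^s(\lambda_id_i-v_i(d_i))\bigg|<\epsilon/2.
\end{equation}
Let $T$ be the set of good integers in $[\delta N,(1-\delta)N]$. For
functions $g_i$ on $[1,N]$, indexed by $i\in I$, define
$$
\Lambda\big((g_i)_{i\in I}\big)=\lim\frac1N\sum_{t\in T}
\nu_W(t)^{1-|I|}\,\E\prod_{i\in I}g_i(t+d_i).
$$
The product $Z$ of the normalizing constants of $d_2,\ldots,d_s$
satisfies $0<\lim Z/N^{s-1}<\infty$. Also $\nu_W(t)^{-1}$ is bounded on
$T$, and $\psi\leq1$. So \eqref{few} and \eqref{solution} imply
\begin{equation}\label{zero}
\Lambda(\1_A\nu,\ldots,\1_A\nu)=0.
\end{equation}
The next two lemmas will contradict this.

\begin{Lem}\label{counting}
We have $|\Lambda((g_i)_{i\in I})|\ll\prod_{i\in I}[g_i]_s$, where the
constant may depend on all the choices made so far.
\end{Lem}
\begin{proof}
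Let $K$ be smooth, equal to $1$ on $[-\epsilon/2,\epsilon/2]$ and
supported in $(-\epsilon,\epsilon)$. Write
$K(y)=\int_\R K^*(\alpha)e(\alpha y)\,d\alpha$, with $K^*$ rapidly
decreasing. Fix $t\in T$ and $d_2,\ldots,d_s$, and regard $n_1$ as a free
integer. By \eqref{solution}, $K(\sum_i\lambda_in_i)$ equals $1$ for
$n_1=t+d_1$ and vanishes for every other $n_1$. Hence
$$
\E\prod_{i\in I}g_i(t+d_i)=\frac{N^s}Z\int_\R K^*(\alpha)
\prod_{i=1}^s\widehat{u_i}(\lambda_i\alpha)\,d\alpha.
$$
Here $u_1=g_1$, $u_i=g_i\psi(\cdot-t)$ for $i\in I\setminus\{1\}$, and
$u_i=\1_A\psi\nu$ for $i\notin I$. By H\"older's inequality and the
periodicity of $\widehat{u_i}$, the right side is
$$
\ll\frac{N^{s-1}}Z\prod_{i=1}^s
\bigg(N\int_0^1|\widehat{u_i}|^s\bigg)^{1/s}.
$$
The factors with $i\notin I$ are bounded by Lemma \ref{restriction}. For
$i\in I$, \eqref{expand} and Minkowski's inequality give
$\int_0^1|\widehat{u_i}|^s\ll\int_0^1|\widehat{g_i}|^s$, uniformly in
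$t$. It remains to sum over $t$.
\end{proof}

In contrast to Lemma \ref{counting}, the following estimate loses nothing
from the size of $W$ or the smallness of the Bohr set.

\begin{Lem}\label{marginal}
Let $i_0\in I$ and $0\leq f\leq1$. If $g_{i_0}=f\nu$ and $g_i=\nu$ for
the other $i\in I$, then
$$
\big|\Lambda\big((g_i)_{i\in I}\big)-\langle f\rangle\big|\leq6\delta.
$$
\end{Lem}
\begin{proof}
Let $Q$ be the largest divisor of $m!$ coprime to $W$. By Corollary
\ref{local} and Lemma \ref{counting}, replacing $\nu$ by $\nu_{W^mQ}$ in
all positions $i\neq i_0$ changes $\Lambda$ by an amount which tends to
$0$ as $m\to\infty$. So it suffices to prove the bound after this
replacement, for every $m$.

If $t$ is good, then $\nu_{W^mQ}(t+d_i)=\nu_W(t)\nu_Q(t+d_i)$, because
$W\mid d_i$. The powers of $\nu_W(t)$ cancel, and we are left with
$$
\lim\frac1N\,\E\sum_{t\in T}(f\nu)(t+d_{i_0})
\prod_{i\in I\setminus\{i_0\}}\nu_Q(t+d_i).
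$$
Substitute $n=t+d_{i_0}$. By \eqref{shifts}, the range of $n$ lies in
$[1,N]$ and contains the set $T'$ of good integers in
$[2\delta N,(1-2\delta)N]$. All terms are non-negative. So our expression
lies between the values of
\begin{equation}\label{sandwich}
\lim\frac1N\sum_{n=1}^N(f'\nu)(n)\,
\E\prod_{i\in I\setminus\{i_0\}}\nu_Q(n+d_i-d_{i_0})
\end{equation}
at $f'=f\1_{T'}$ and at $f'=f$. By \eqref{good},
$0\leq\langle f-f'\rangle\leq5\delta$ in both cases. We show that
\eqref{sandwich} is within $\delta$ of $\langle f'\rangle$.

For $y\in\Z_Q$, put $G_{i_0}(y)=Q\langle f'\1_{y+Q\Z}\rangle$. Then
$0\leq G_{i_0}\leq\nu_Q$, and $G_{i_0}$ has mean $\langle f'\rangle$. Put
$G_i=\nu_Q$ for the other $i\in I$. Then \eqref{sandwich} equals
\begin{equation}\label{finite}
\E\prod_{i\in I}G_i(y_i),\qquad y_i=y+d_i,
\end{equation}
where $y$ is uniform on $\Z_Q$ and independent of the $d_i$, which now
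have their limiting joint law modulo $Q$. By Lemma \ref{bohr}(1), the
residues $y_i$ with $i\in I\setminus\{1\}$ are independent and uniform.

Suppose first that $\lambda_i$ is irrational for some $i\in I$. By Lemma
\ref{bohr}(1), the summand $v_i(d_i)$ of $d_1$ is uniform modulo $Q$ and
independent of the residue of $d_i$ and of all the other variables. Thus
all the $y_i$, including $y_1$, are independent and uniform. So
\eqref{finite} equals $\langle f'\rangle$.

Suppose now that $\lambda_i$ is rational for every $i\in I$. Each
rational $\lambda_i$ is a unit modulo $Q$, by the choice of $M$. Since
$\sum_{i\in I\setminus\{1\}}\lambda_i=1$, we have
$$
y_1=\sum_{i\in I\setminus\{1\}}\lambda_iy_i+\sum_{j\notin I}v_j(d_j)
$$
in $\Z_Q$. Fourier inversion turns \eqref{finite} into
$$
\sum_{\xi\in\Z_Q}\ \prod_{i\in I}\widetilde{G_i}(\lambda_i\xi)
\prod_{j\notin I}\E\,e(\xi v_j(d_j)/Q).
$$
The term $\xi=0$ is $\langle f'\rangle$.

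Each of the $s$ factors has $\ell^\rho$-norm $O(r)$ as a function of
$\xi$. For $i\in I$ this is Corollary \ref{local}. For $j\notin I$ we use
\eqref{color} and Lemma \ref{bohr}(2). If $\lambda_j$ is rational, then
$v_j(d_j)=\lambda_jd_j$ and $d_j$ has density at most $r\nu_Q$, so
Corollary \ref{local} applies again. If $\lambda_j$ is irrational, then
$v_j(d_j)$ has density at most $r$, and Parseval's identity suffices.

Since $|I|\geq2$, one of the factors is $\widetilde{\nu_Q}(\lambda_i\xi)$.
Every prime factor of $Q$ exceeds $w$, so by \eqref{complete} this factor
is $O(w^{-1/(2k)})$ for $\xi\neq0$. By H\"older's inequality, the terms
with $\xi\neq0$ contribute
$$
O\big(r^sw^{-(1-\rho/s)/(2k)}\big).
$$
The constant is independent of $w$, $W$, $Q$ and $\psi$. So this is at
most $\delta$ by the choice of $w$.
\end{proof}

Let $F_m$ be the sequence of Lemma \ref{regularity} for the color $A$. By
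\eqref{interp} and Lemma \ref{counting}, applied to one position at a
time,
$$
\Lambda(\1_A\nu,\ldots,\1_A\nu)
=\lim_{m\to\infty}\Lambda(F_m\nu,\ldots,F_m\nu).
$$
By \eqref{cont} and \eqref{shifts}, we have
$|F_A(n_i)-F_A(n_1)|\leq2\delta$ for $i\in I$. All our functions take
values in $[0,1]$, so
$$
\prod_{i\in I}F_m(n_i)\geq F_A(n_1)^{|I|}-2s\delta
-\sum_{i\in I}|F_m-F_A|(n_i).
$$
Each term on the right involves at most one variable, so Lemma
\ref{marginal} applies to it. By Jensen's inequality,
$\langle F_A^{|I|}\rangle\geq(\delta_0/2)^s$. For large $m$ we also have
$\langle|F_m-F_A|\rangle\leq\delta$. Since $s\geq3$, it follows that
\begin{align*}
\Lambda(F_m\nu,\ldots,F_m\nu)
&\geq(\delta_0/2)^s-6\delta-2s\delta(1+6\delta)-7s\delta\\
&\geq(\delta_0/2)^s-12s\delta=8s\delta.
\end{align*}
This contradicts \eqref{zero}. So the lower bounds of the theorem hold
for the number of all monochromatic solutions in $\Omega_X$.

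It remains to discard the solutions with two equal variables. Put
$g(\alpha)=\sum_{x\in\Omega_X}e(\alpha h(x))$, and majorize the interval
$[-\epsilon,\epsilon]$ by a smooth compactly supported function. Apply
Fourier inversion as in Lemma \ref{counting}, and estimate the sum over
the repeated variable trivially. Since $s-1\geq2\ell\geq2k$, the number
of such solutions is
$$
\ll X\int_0^1|g|^{s-2}
\leq X\bigg(\int_0^1|g|^{s-1}\bigg)^{\frac{s-2}{s-1}}
\ll X^{s-k-1+\frac k{s-1}+\kappa}\leq X^{s-k-\frac12+\kappa}.
$$
This is negligible, and Theorem \ref{t1} follows.\qed

\begin{Rem}
The proof also gives a Roth-type theorem. {\it If $s>2\ell$, with $\ell$
as in \eqref{mean}, and $\sigma=\mu=0$, then every subset of $\N$ or $\P$
of positive relative upper density contains a solution of \eqref{ineq} in
distinct elements.} Indeed, take $b=h(1)$ and $I=\{1,\ldots,s\}$, and
work in case (a) or (b) along a sequence of $X$ realizing the upper
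density. The image $A$ of the subset under $h$ has
$\langle\1_A\rangle>0$. Regard $A$ and its complement as two colors. No
index lies outside $I$, so \eqref{color} is never used, and the argument
applies to $A$ itself.
\end{Rem}

\end{document}
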